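\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathsf{p}}
\newcommand{\pq}{\mathsf{q}}
\newcommand{\pr}{\mathsf{r}}
\newcommand{\ps}{\mathsf{s}}
\newcommand{\pz}{\mathsf{z}}
\newcommand{\ty}{\mathbf{t}}
\newcommand{\tend}{\mathtt{end}}
\newcommand{\sel}{\bigoplus}
\newcommand{\bra}{\mathop{\mbox{\Large\&}}\nolimits}
\newcommand{\subs}{\mathrel{{\le}{:}}}
\newcommand{\sub}[1]{\leqslant_{#1}}
\newcommand{\ctx}[1]{\sqsubseteq_{#1}}
\newcommand{\perm}{\trianglelefteq}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Spin}{\mathrm{Spin}}
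\newcommand{\go}{\mathit{go}}
\newcommand{\rn}[1]{\textnormal{\textsc{[#1]}}}
\newcommand{\cond}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}

\title{Precise Subtyping for Asynchronous Multiparty Sessions,\\ from Safety to Liveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A session subtyping is precise when it allows exactly those replacements of one protocol by another that preserve correctness. For asynchronous multiparty sessions, Ghilezan, Pantovi\'c, Proki\'c, Scalas and Yoshida gave such a relation when correctness means liveness. They left open the case of weaker properties, such as deadlock-freedom.

This paper determines the precise subtyping for nine properties. Each forbids communication mismatches, and each of starvation and orphan messages is either tolerated, forbidden in finite runs, or forbidden in all runs. The nine relations are distinct. The one for deadlock-freedom allows outputs to be permuted, but never moved across an input. We prove preciseness with respect to typing environments, operationally, and denotationally. The operational theorem of Ghilezan et al.\ turns out to fail as stated, so ours also corrects it.

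We also find the exact degree of undecidability of each relation. Six are $\Pi^0_1$-complete. The other three, including the subtyping of Ghilezan et al., are $\Pi^0_2$-complete.
\end{abstract}

\section{Introduction}

Multiparty session types \cite{HYC} give each participant of a message-passing system a type that describes its share of a protocol. In the approach of Scalas and Yoshida \cite{SY}, a system is verified in two stages. Each process is checked against its type, and the collection of types, called a \emph{typing environment}, is checked for a correctness property. The property is a parameter. One application may only need to exclude unexpected messages, another may need deadlock-freedom, and a third may need every request to be served.

\paragraph{Precise subtyping.}
Subtyping lets a process of type $S$ stand where one of type $T$ is expected. It is \emph{sound} if such replacements preserve correctness, and \emph{complete} if every pair it rejects can be made to go wrong in some context. A relation with both qualities is \emph{precise}. Each correctness property thus has its own precise subtyping.

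For multiparty sessions communicating through FIFO queues, Ghilezan et al.\ \cite{G} identified the precise subtyping for liveness. Their relation has since been mechanised \cite{EY}, reformulated \cite{MY} and connected to global types \cite{PMY}. They also proposed finding the precise subtyping for other properties, deadlock-freedom in particular, and predicted that it would contain $\tend\leqslant\pp?\ell(\mathtt{nat}).\tend$ \cite[Section~8]{G}. To our knowledge this problem has remained open.

\paragraph{Subtyping beyond liveness.}
A weaker property need not give a larger subtyping, because it admits more contexts. Consider the basic optimisation allowed in \cite{G}, which sends a message early:
\[
S=\pq!b.\pp?a.\tend \qquad\qquad T=\pp?a.\pq!b.\tend .
\]
Suppose that $\pp$ has terminated, $\pq$ expects a label other than $b$, and two further participants exchange messages forever. With $T$, this system is safe and deadlock-free, since $b$ is never sent. With $S$, participant $\pq$ gets a message it cannot handle. So sending early is unsound for deadlock-freedom. For safety alone, the opposite replacement, sending late, is sound.

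\paragraph{Contributions.}
We index properties by pairs $(i,j)\in\{0,1,2\}^2$. The index $i$ says whether starvation is tolerated, forbidden in finite runs, or always forbidden; $j$ does the same for orphan messages. Safety is $(0,0)$, the deadlock-freedom of \cite{G} is $(1,0)$, and liveness is $(2,2)$.

\begin{enumerate}
\item We define \textbf{nine subtyping relations $\sub{ij}$ and prove each precise} (Theorem~\ref{thm:main}), for the full type language of \cite{G}. At the level of environments, the case $(2,2)$ is their Theorem~7.3. The other eight cases are new, and the case $(1,0)$ solves their problem and confirms their prediction.
\item We \textbf{correct the operational theorem} of \cite{G}. Its soundness half fails because subsumption is allowed under recursion (Proposition~\ref{prop:unsound}). The proof of its completeness half also fails, because some orphans are visible only in infinite runs (Remark~\ref{rem:incomplete}). Our theorem restricts subsumption, defines errors on fair runs, and adds a nondeterministic boolean.
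\item We prove that \textbf{$\sub{ij}$ is $\Pi^0_1$-complete for $j<2$ and $\Pi^0_2$-complete for $j=2$} (Theorem~\ref{thm:degree}). For types with a single partner, five of the relations, including the one for deadlock-freedom, are decidable in polynomial time (Corollary~\ref{cor:binary}).
\end{enumerate}
Statement numbers and claims about \cite{G} refer to its extended arXiv version. Our proofs do not depend on its theorems.

\paragraph{Overview.}
Section~\ref{sec:types} presents types and correctness properties, and Section~\ref{sec:sub} defines the subtyping relations. Section~\ref{sec:typing} proves soundness and type safety. Section~\ref{sec:precise} proves preciseness. Section~\ref{sec:degree} treats decidability, and Section~\ref{sec:related} related work. Appendix~\ref{app} shows that $\sub{22}$ is the relation of \cite{G}.

\section{Multiparty Session Types and Their Errors}\label{sec:types}

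\subsection{Types and Environments}

We use the types of \cite{G}, identifying each type with its tree. The \emph{sorts} $B$ are $\mathtt{nat}$, $\mathtt{int}$, $\mathtt{bool}$ and $\mathtt{unit}$, and $\subs$ is the least reflexive relation with $\mathtt{nat}\subs\mathtt{int}$. A \emph{message} $m=\ell(B)$ consists of a label and a sort. We put $\ell(B)\subs\ell'(B')$ when $\ell=\ell'$ and $B\subs B'$. There are infinitely many labels and participants. We often omit $\mathtt{unit}$ and trailing $\tend$s.

\begin{definition}
A \emph{type} is a regular tree generated by
\[
S,T\;::=\;\tend \;\mid\; \textstyle\sel_{k\in I}\pp!m_k.T_k \;\mid\; \bra_{k\in I}\pp?m_k.T_k ,
\]
where $I$ is finite and nonempty and the labels of the $m_k$ are distinct. The second form is a \emph{selection} and the third a \emph{branching}, both with \emph{partner} $\pp$. Either one \emph{accepts} $m$ if $m\subs m_k$ for some $k$. A type is \emph{idle} if it is not a selection.
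\end{definition}

A \emph{trace} of $T$ is the finite or infinite word of actions along a path from the root. We write $T(w)$ for the subtree reached by a finite trace $w$. A trace is \emph{maximal} if it is infinite or reaches $\tend$.

An \emph{environment} $\Gamma$ gives a type to each participant and a FIFO queue of messages to each ordered pair of participants. All but finitely many types are $\tend$, and all but finitely many queues are empty. Participants never address themselves. We write $\Gamma[\pr{:}T]$ for $\Gamma$ with the type of $\pr$ replaced by $T$. There are two kinds of \emph{step}.
\begin{itemize}
\item A participant at a selection to $\pp$ chooses $k$, appends $m_k$ to its queue for $\pp$, and moves to $T_k$.
\item A participant at a branching from $\pp$ removes the head $m$ of its queue from $\pp$, provided that $m\subs m_k$ for some $k$, and moves to $T_k$.
\end{itemize}
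A participant is \emph{enabled} if it can take a step. It is \emph{mismatched} if it is at a branching and the relevant queue has a head that is not accepted. A \emph{run} is a finite or infinite sequence of steps. It is \emph{fair} if every participant that is enabled at some point takes a step later.

\subsection{Nine Correctness Properties}

We regard a finite fair run as remaining forever in its last state. A participant \emph{starves} if it stays forever at a branching. A message is an \emph{orphan} if it stays forever in a queue. Mismatches, starvation and orphans are the \emph{errors} of a fair run. Note that a mismatched participant starves.

\begin{definition}\label{def:correct}
Let $i,j\in\{0,1,2\}$. A fair run is \emph{$(i,j)$-bad} if at least one of the following holds:
\begin{itemize}
\item some participant becomes mismatched;
\item some participant starves, and either $i=2$, or $i=1$ and the run is finite;
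\item some message is an orphan, and either $j=2$, or $j=1$ and the run is finite.
\end{itemize}
An environment is \emph{$(i,j)$-correct} if it has no $(i,j)$-bad fair run. We omit $(i,j)$ when it is clear, and say \emph{safe} for $(0,0)$ and \emph{live} for $(2,2)$.
\end{definition}

Liveness agrees with \cite[Definition~4.4]{G}. Property $(1,0)$ is safety together with the absence of stuck states in which someone is waiting. Property $(1,1)$ requires stuck states to be fully terminated, in the style of \cite{SY}. Properties $(2,0)$ and $(0,2)$ are starvation-freedom and eventual reception.

An enabled participant stays enabled until it moves. Hence every finite run extends to a fair one, and prefixing a fair run with finitely many steps gives a fair run with the same errors. In particular, steps preserve correctness.

A \emph{profile} fixes a branch for each participant and each finite trace that leads it to a selection. Every run follows some profile, and every profile is followed by some fair run. The next lemma is the determinacy principle of Kahn \cite{Kahn}.

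\begin{lemma}\label{lem:det}
Let $\rho$ and $\rho'$ be runs of $\Gamma$ that follow the same profile, with $\rho'$ fair. Then the trace of each participant in $\rho$ is a prefix of its trace in $\rho'$. If $\rho$ is also fair, the two runs have the same traces and errors, and one is finite iff the other is.
\end{lemma}
\begin{proof}
We use induction along $\rho$. Let the next step be taken by $\pp$. By the induction hypothesis, $\pp$ reaches the same node in $\rho'$. If the step is an output, $\pp$ is enabled there, so it moves in $\rho'$, and the profile selects the same branch. Suppose the step receives the $n$th message of a queue. That message was present initially or was sent earlier in $\rho$, so it is also the $n$th message of that queue in $\rho'$. Hence $\pp$ is eventually enabled in $\rho'$ and takes the same step. Finally, the errors of a fair run are determined by $\Gamma$ and the traces.
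\end{proof}

\section{Asynchronous Subtyping for the Nine Properties}\label{sec:sub}

The relations fall into three families. Throughout, $\pr$ is a participant that does not occur in $S$ or $T$.

\subsection{Plays: the Case $i=2$}

In a \emph{play of $S$ against $T$}, participant $\pr$ runs $S$, starting from empty queues. All other participants are replaced by one \emph{opponent}, which walks down $T$ with the directions reversed.
\begin{itemize}
\item At $\bra_{k}\pp?m_k.T_k$, the opponent chooses $k$, \emph{delivers} $m_k$ to the queue from $\pp$ to $\pr$, and moves to $T_k$.
\item At $\sel_{k}\pp!m_k.T_k$, it \emph{collects} the head $m$ of the queue from $\pr$ to $\pp$, provided that $m\subs m_k$ for some $k$, and moves to $T_k$.
\end{itemize}
Fairness, profiles and errors are defined as for runs. The opponent makes its choices at branchings, and can starve or be mismatched at selections. Lemma~\ref{lem:det} holds for plays, with the same proof.

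\begin{definition}
$S\sub{2j}T$ holds if no fair play of $S$ against $T$ is $(2,j)$-bad.
\end{definition}

\begin{proposition}\label{prop:same}
$\sub{22}$ is the asynchronous subtyping of \cite[Definition~3.7]{G}.
\end{proposition}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\subsection{Probes: the Case $(0,0)$}

A \emph{probe} $x$ is a finite word of \emph{deliveries} $\pp?m$ and \emph{observations} $\pp!\ell$. In an \emph{$x$-execution} of $T$, participant $\pr$ runs $T$ from empty queues, and its steps are interleaved with all the letters of $x$, in order. A delivery $\pp?m$ appends $m$ to the queue from $\pp$. An observation $\pp!\ell$ removes the head of the queue to $\pp$, which must have label $\ell$.

We say that $T$ \emph{fails on} $x$ if, for some prefix $y$ of $x$, a $y$-execution of $T$ leaves $\pr$ mismatched. Let $\Out(T,x,\pp)$ be the set of messages that head the queue to $\pp$ at the end of some $x$-execution of $T$.

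A finite set of messages is \emph{readable} if some branching accepts all of them. Equivalently, no label occurs in it with two incomparable sorts. The probe $x$ is \emph{legal} for $T$ if $T$ does not fail on $x$, and $\Out(T,y,\pp)$ is readable for each prefix $y\cdot\pp!\ell$ of $x$. Prefixes of legal probes are legal.

\begin{definition}
$S\sub{00}T$ holds if every probe $x$ that is legal for $T$ satisfies:
\begin{itemize}
\item[(P1)] $S$ does not fail on $x$;
\item[(P2)] whenever $\Out(T,x,\pp)$ is readable, each $m\in\Out(S,x,\pp)$ has $m\subs m'$ for some $m'\in\Out(T,x,\pp)$.
\end{itemize}
\end{definition}

If each label has a fixed sort, every set is readable, and (P2) says that $\Out(S,x,\pp)\subseteq\Out(T,x,\pp)$.

\subsection{Block Simulations: the Remaining Five Cases}

A \emph{block} of $T$ is a trace consisting of outputs only, which is infinite or reaches an idle type. It may be empty. For blocks $\sigma$ and $\tau$, write $\sigma\perm\tau$ if, for every $\pp$, the sequences of messages to $\pp$ in $\sigma$ and in $\tau$ have the same length and are pointwise related by $\subs$. Define the following sets of \emph{terminal pairs}:
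\begin{align*}
F_{10}&=\{(\tend,T): T \text{ contains no selection}\},\\
F_{11}&=\{(\tend,\tend)\}\cup\{(\tend,T): T \text{ contains no selection and no } \tend\},\\
F_{01}=F_{12}&=\{(\tend,\tend)\},\\
F_{02}&=\{(S,\tend): S \text{ is idle}\}.
\end{align*}

\begin{definition}\label{def:sim}
Let $i<2$ and $(i,j)\ne(0,0)$. A relation $\mathcal R$ is an \emph{$(i,j)$-simulation} if $S\,\mathcal R\,T$ implies the following.
\begin{itemize}
\item[(B1)] For each finite block $\sigma$ of $S$, there is a block $\tau$ of $T$ with $\sigma\perm\tau$ such that either
\begin{itemize}
\item $(S(\sigma),T(\tau))\in F_{ij}$, or
\item $S(\sigma)$ and $T(\tau)$ are branchings from the same $\pp$, and for each branch $\pp?m.T'$ of $T(\tau)$ there is a branch $\pp?m'.S'$ of $S(\sigma)$ with $m\subs m'$ and $S'\,\mathcal R\,T'$.
\end{itemize}
\item[(B2)] If $j=2$, then for each infinite block $\sigma$ of $S$ there is a block $\tau$ of $T$ with $\sigma\perm\tau$.
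\end{itemize}
$S\sub{ij}T$ holds if some $(i,j)$-simulation relates $S$ to $T$ and, in case $j<2$, also $S\sub{00}T$.
\end{definition}

The condition $S\sub{00}T$ matters only if $S$ has a cycle of outputs (Remark~\ref{rem:b2}). Apart from such cycles, the subtyping $\sub{10}$ for deadlock-freedom is synchronous subtyping with two additions. Consecutive outputs to different participants may be permuted, and a final part of the protocol that has only inputs may be dropped.

\begin{example}
The following table is read off from the definitions. It shows that the nine relations are pairwise distinct.
\begin{center}
\begin{tabular}{llll}
\toprule
Change & $S$ & $T$ & $S\sub{ij}T$ exactly for\\
\midrule
permute outputs & $\pp!a.\pq!b$ & $\pq!b.\pp!a$ & all $(i,j)$\\
send early & $\pq!b.\pp?a$ & $\pp?a.\pq!b$ & $i=2$\\
send late & $\pp?a.\pq!b$ & $\pq!b.\pp?a$ & $(0,0)$\\
drop an input & $\tend$ & $\pp?a$ & $j=0$\\
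drop a stream & $\tend$ & $\mu\ty.\pp?a.\ty$ & $j=0$, $(1,1)$, $(2,1)$\\
add an input & $\pp?a$ & $\tend$ & $(0,2)$\\
add an output & $\pp!a$ & $\tend$ & $(2,0)$\\
postpone forever & $\mu\ty.\pp!a.\ty$ & $\pq!b.\mu\ty.\pp!a.\ty$ & $i<2$ and $j<2$\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

\section{Typing System and Type Safety}\label{sec:typing}

\subsection{Subtyping Preserves Correctness}

\begin{theorem}[Soundness]\label{thm:sound}
If $S\sub{ij}T$ and $\Gamma[\pr{:}T]$ is $(i,j)$-correct, then so is $\Gamma[\pr{:}S]$.
\end{theorem}

We prove the theorem for each family in turn. The queues of $\Gamma$ need not be empty.

\begin{lemma}
Theorem~\ref{thm:sound} holds for $i=2$.
\end{lemma}
\begin{proof}
Let $\rho$ be a fair run of $\Gamma[\pr{:}S]$. Cut each queue to or from $\pr$ in two, and insert a \emph{relay} between $\pr$ and the other participants. Initial messages lie on the side away from $\pr$. The relay walks down $T$. At a branching from $\pp$ it takes a message coming from $\pp$, and at a selection to $\pp$ it takes a message that $\pr$ sent to $\pp$. In both cases the message must be accepted by some branch $m_k.T_k$. The relay then forwards $m_k$ and moves to $T_k$.

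Take a fair run $\theta$ of this system in which the participants follow a profile of $\rho$. It has three views.
\begin{itemize}
\item Forgetting $\pr$, and letting the relay stand for it, gives a run $\theta_1$ of $\Gamma[\pr{:}T]$.
\item Forgetting the other participants, and letting the relay be the opponent, gives a play $\theta_2$ of $S$ against $T$.
\item Forgetting the relay gives a run $\theta_3$ of $\Gamma[\pr{:}S]$, since the relay preserves order and labels and only raises sorts.
\end{itemize}
If the relay stayed forever at a branching, $\theta_1$ would be a fair run with starvation. If it stayed forever at a selection, $\theta_2$ would be a fair play with starvation. Both are excluded by the hypotheses, so the trace of the relay is maximal.

Hence $\theta_1$ and $\theta_2$ are fair, and nobody starves in them. So all traces in $\theta_3$ are maximal. By Lemma~\ref{lem:det} they are prefixes of the traces in $\rho$, and therefore equal to them. Thus $\rho$ has no starvation and no mismatch.

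An orphan of $\rho$ never reaches its receiver in $\theta$ either, so it gives an orphan of $\theta_1$ or $\theta_2$. If $\rho$ is finite, then finitely many messages are sent, so $\theta_1$ and $\theta_2$ are finite. As neither is bad, $\rho$ is not bad.
\end{proof}

\begin{lemma}\label{lem:safe}
Theorem~\ref{thm:sound} holds for $(0,0)$.
\end{lemma}
\begin{proof}
Let $\rho$ be a finite run of $\Gamma[\pr{:}S]$. Form a probe $x$ as follows. It starts with deliveries of the messages initially queued for $\pr$. Then, in the order of $\rho$, it has a delivery whenever a message is sent to $\pr$, and an observation whenever a message produced by $S$ is received. Thus $\rho$ yields an $x$-execution of $S$.

We claim that $x$ is legal for $T$, and that every $x$-execution of $T$ can be merged with the steps of the other participants in $\rho$ to give a run of $\Gamma[\pr{:}T]$. We use induction on the length of $\rho$. The only step that needs an argument is a reception by $\pp$ that extends the probe from $y$ to $y\cdot\pp!\ell$. Every $y$-execution of $T$ gives a run of $\Gamma[\pr{:}T]$ that leads $\pp$ to the same branching as $\rho$ does. By safety, this branching accepts all of $\Out(T,y,\pp)$, which is therefore readable. The branch taken depends only on $\ell$, so the step can be reproduced. Also, $T$ does not fail on $x$, since a failing execution would give a mismatch in $\Gamma[\pr{:}T]$. This proves the claim.

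By (P1), $\pr$ is not mismatched at the end of $\rho$. Suppose that $\pp$ is then at a branching from $\pr$, and that the head of the queue was produced by $S$. As above, the branching accepts $\Out(T,x,\pp)$, so by (P2) it accepts this head. Finally, (P2) and induction on $x$ show that $T$ has an $x$-execution. Any other mismatch at the end of $\rho$ would be reproduced by merging with that execution.
\end{proof}

\begin{lemma}\label{lem:blocks}
Theorem~\ref{thm:sound} holds in the remaining five cases.
\end{lemma}
\begin{proof}
Let $S\,\mathcal R\,T$ for an $(i,j)$-simulation $\mathcal R$, and let $\rho$ be a fair run of $\Gamma[\pr{:}S]$. By fairness, the trace of $\pr$ has the form $\sigma_0\alpha_1\sigma_1\alpha_2\cdots$, where the $\alpha_n$ are inputs and each $\sigma_n$ is a block of the type reached so far. If some $\sigma_n$ is infinite and $j<2$, then only a mismatch could make $\rho$ bad, and Lemma~\ref{lem:safe} excludes this. We assume otherwise and transform $\rho$ into a run of $\Gamma[\pr{:}T]$.

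Take $\tau_0$ with $\sigma_0\perm\tau_0$ from (B1) or (B2). Replace each output of $\sigma_0$ by the shortest further segment of $\tau_0$, possibly empty, after which the corresponding output of $\tau_0$ has been performed. All of $\tau_0$ is performed in this way. Each message is sent no later than in $\rho$, with the same label and a sort at least as large. The steps of the other participants remain possible, because $\Gamma[\pr{:}T]$ is safe.

If $\sigma_0$ is finite and the pair reached is not terminal, it consists of two branchings from the same participant. If $\alpha_1$ exists, then by safety $T(\tau_0)$ accepts the message that it consumes. The continuations are related by $\mathcal R$, and we repeat the construction.

Suppose that no terminal pair is met. A participant that is blocked forever in $\rho$ is also blocked forever in the new run. Indeed, a branching that rejects a message rejects all larger ones, and the branchings of $T$ accept only messages that the related branchings of $S$ accept. So the new run is fair, has the errors of $\rho$, and is finite iff $\rho$ is. Hence $\rho$ is not bad.

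Suppose that a terminal pair $(S',T')$ is met, at a point where $\rho$ has reached $\Delta[\pr{:}S']$. Up to larger sorts in some queued messages, $\Delta[\pr{:}T']$ is reachable from $\Gamma[\pr{:}T]$. Lowering queued sorts in a safe environment does not change its runs, so $\Delta[\pr{:}T']$ is correct. It remains to show that $\Delta[\pr{:}S']$ is correct. This is trivial for the pair $(\tend,\tend)$, and there are two other cases.
\begin{itemize}
\item Let $S'=\tend$, let $T'$ contain no selection, and let $i=1$, $j<2$. Take a fair run of $\Delta[\pr{:}\tend]$ and let $\pr$ also receive whatever it can according to $T'$. This gives a fair run of $\Delta[\pr{:}T']$ with the same steps for the others, and it is finite if the first run is. Mismatches and starvation carry over, which settles $(1,0)$. For $(1,1)$, $T'$ contains no $\tend$, so $\pr$ would starve in such a finite run. Hence $\Delta[\pr{:}\tend]$ has no finite fair run at all.
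\item Let $S'$ be idle, $T'=\tend$ and $(i,j)=(0,2)$. Since $\Delta[\pr{:}\tend]$ has no orphans, nothing is ever queued for $\pr$. So $\pr$ never moves in $\Delta[\pr{:}S']$, and the two environments have the same fair runs, mismatches and orphans.\qedhere
\end{itemize}
\end{proof}

\begin{remark}\label{rem:b2}
This proof uses $\sub{00}$ only to deal with infinite blocks. A simulation whose infinite blocks are all matched as in (B2) is therefore sound without that condition. For a $(1,2)$-simulation the only terminal pair is $(\tend,\tend)$, so the argument applies to every property. Thus $\sub{12}$ preserves all nine.
\end{remark}

\subsection{Typing Processes}

The processes of \cite{G} are
\[
P,Q\;::=\;\mathbf 0\mid X\mid \mu X.P\mid \pp!\ell\langle e\rangle.P\mid \textstyle\sum_{k\in I}\pp?\ell_k(x_k).P_k\mid \cond{e}{P}{Q},
\]
with guarded recursion. We keep their expressions and sorting rules, and add a boolean $\mathsf{flip}$ that evaluates nondeterministically to either truth value. (The calculus of \cite{GJPSY} also has nondeterministic expressions.)

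Closed expressions of sort $B$ evaluate, and only to values of sort $B$. As in \cite{G}, take for $\mathtt{nat},\mathtt{int},\mathtt{bool},\mathtt{unit}$ the values $v_B=1,-1,\mathsf{true},()$ and the boolean tests
\[
e_B(x)\;=\;\mathsf{succ}(x)>0,\quad \mathsf{inv}(x)>0,\quad \neg x,\quad x\approx(),
\]
respectively. Then $e_{B'}(v_B)$ has a value iff $B\subs B'$.

A \emph{session} $M$ is like an environment, with closed processes in place of types and values in place of sorts. A step sends a value, receives a message whose label is offered, or resolves a conditional. A participant is \emph{mismatched} if the label it is to read is not offered, if its output expression has no value, or if its condition has no boolean value. Fairness and correctness are then as in Section~\ref{sec:types}.

For each $(i,j)$, the typing rules are as follows.
\begin{gather*}
\frac{}{\Theta\vdash\mathbf 0:\tend}\ \rn{t-0}\qquad
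\frac{}{\Theta,X{:}T\vdash X:T}\ \rn{t-var}\qquad
\frac{\Theta,X{:}T\vdash P:T}{\Theta\vdash\mu X.P:T}\ \rn{t-rec}\\[2mm]
\frac{h\in I\quad\Theta\vdash e:B_h\quad\Theta\vdash P:T_h}{\Theta\vdash\pp!\ell_h\langle e\rangle.P:\sel_{k\in I}\pp!\ell_k(B_k).T_k}\ \rn{t-out}\qquad
\frac{\Theta\vdash e:\mathtt{bool}\quad\Theta\vdash P:T\quad\Theta\vdash Q:T}{\Theta\vdash\cond{e}{P}{Q}:T}\ \rn{t-cond}\\[2mm]
\frac{I\subseteq J\qquad\forall k\in I:\ \Theta,x_k{:}B_k\vdash P_k:T_k}{\Theta\vdash\sum_{k\in J}\pp?\ell_k(x_k).P_k:\bra_{k\in I}\pp?\ell_k(B_k).T_k}\ \rn{t-ext}\\[2mm]
\frac{\Theta\vdash P:S\qquad S\sub{ij}T\qquad P\text{ has no free process variable}}{\Theta\vdash P:T}\ \rn{t-sub}
\end{gather*}
We write $\Gamma\vdash M$ if each process of $M$ has its type in $\Gamma$, and the queues of $M$ match those of $\Gamma$, with a value of sort $B$ for each $\ell(B)$.

The last premise of \rn{t-sub} is absent from \cite{G}. To compensate for it, \rn{t-out} and \rn{t-ext} directly allow fewer outputs and more inputs. The premise cannot simply be dropped.

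\begin{proposition}\label{prop:unsound}
In the type system of \cite{G}, some session typed by a live environment reduces to $\mathsf{error}$. So Corollary~4.9 and Theorem~5.2 of \cite{G} do not hold as stated.
\end{proposition}
\begin{proof}
Let $T_0=\pq?c.\mu\ty.\pp?a.\ty$ and $P_0=\mu X.\pp?a(x).X$. Fair plays of $\pp?a.T_0$ against $T_0$ have no errors, so $\pp?a.T_0\sub{22}T_0$. From $X{:}T_0\vdash\pp?a(x).X:\pp?a.T_0$, unrestricted subsumption gives $X{:}T_0\vdash\pp?a(x).X:T_0$. Then \rn{t-rec} gives $\vdash P_0:T_0$.

The environment $\pr{:}T_0,\ \pp{:}\mu\ty.\pr!a.\ty,\ \pq{:}\pr!c.\tend$ is live. It types the session in which $\pr$ runs $P_0$, $\pp$ sends $a$ forever, and $\pq$ sends $c$. Once $c$ is sent, the orphan rule \rn{err-ophn} of \cite{G} fires, because $P_0$ contains no input from $\pq$.
\end{proof}

\begin{theorem}[Type safety]\label{thm:safety}
If $\Gamma\vdash M$ and $\Gamma$ is $(i,j)$-correct, then $M$ is $(i,j)$-correct.
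\end{theorem}
\begin{proof}
Fix a fair run of $M$ and a typing derivation for each process. Make each derivation into a finite graph by linking every \rn{t-var} leaf to the \rn{t-rec} node that binds its variable. As the run proceeds, each participant walks through its graph from conclusions to premises. Its current process is that of its current node, with the free variables instantiated. Give each value sent the sort used in its \rn{t-out} rule. The types at the current nodes, together with the queues, then form an environment.

We claim that this environment is always correct, and that variables hold values of their declared sorts. Passing \rn{t-rec}, \rn{t-var} or \rn{t-cond} leaves the environment unchanged. Passing \rn{t-sub} preserves correctness by Theorem~\ref{thm:sound}. Passing \rn{t-out} is a step of the environment. At \rn{t-ext}, the head of the relevant queue, if there is one, is accepted by the branching, since the environment is safe. So its label is offered, its value has the declared sort, and receiving it is a step of the environment. This proves the claim, and shows that the run has no mismatch.

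By the last premise of \rn{t-sub}, no link leaves the subderivation above such a node. So each \rn{t-sub} node is passed at most once. After the last such passage, the rest of the run, with conditionals erased, is a run of a correct environment. It is fair, since by guardedness a participant passes finitely many nodes between two communications. It has the same starvation and orphans as the run of $M$, and is finite if that run is. Hence the run of $M$ is not bad.
\end{proof}

\section{Preciseness of the Nine Subtyping Relations}\label{sec:precise}

Write $S\ctx{ij}T$ if, for every $\Gamma$ with empty queues, $(i,j)$-correctness of $\Gamma[\pr{:}T]$ implies that of $\Gamma[\pr{:}S]$. We show that $S\ctx{ij}T$ implies $S\sub{ij}T$. Step~1 realises the opponent of a play by ordinary participants. Step~2 treats plays and probes, and Step~3 treats block simulations. Step~4 passes from environments to processes.

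Below, $\sharp$ is a fresh label. $\Spin$ consists of two fresh participants, one sending forever and the other receiving forever. Adding $\Spin$ to an environment makes all fair runs infinite and introduces no error.

\subsection{Step 1: Characteristic Environments}

A \emph{script} $K$ is a regular tree built like a type, except that its leaves are environments with empty queues in which $\pr$ is terminated. A type is a script, with $\tend$ read as the environment in which everyone is terminated.

Let $\Pi$ consist of the participants other than $\pr$ that occur in $K$ or its leaves, and a fresh participant $\pz$. For $\pp\in\Pi$ we define a type $E_\pp(K)$ corecursively. At a leaf $\Delta$, it is the type of $\pp$ in $\Delta$. At a node with partner $\pq$, messages $m_k=\ell_k(B_k)$ and subtrees $K_k$, put
\begin{align*}
E_\pq(K)&=\begin{cases}
\sel_k \pr!m_k.\,\pz?\go.\,\beta_k.\,E_\pq(K_k)&\text{if the node is a branching,}\\
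\bra_k \pr?m_k.\,\pz?\go.\,\beta_k.\,E_\pq(K_k)&\text{if the node is a selection,}
\end{cases}\\
E_\pz(K)&=\pq!\go.\textstyle\bra_k\pq?\ell_k.E_\pz(K_k),\\
E_\pp(K)&=\textstyle\bra_k\pq?\ell_k.E_\pp(K_k)\qquad(\pp\ne\pq,\pz).
\end{align*}
Here $\beta_k$ sends $\ell_k$ to all other members of $\Pi$, in a fixed order. These types are regular. With empty queues they form the \emph{characteristic environment} $E(K)$.

A step of the opponent from $K$ to $K_k$ is simulated by a \emph{round}. In it, $\pz$ sends $\go$, then $\pq$ communicates with $\pr$, consumes $\go$ and broadcasts $\ell_k$, and everyone receives $\ell_k$. Every member of $\Pi$ moves in a round. The result is $E(K_k)$, with empty queues inside $\Pi$. If the opponent cannot move at a selection, then once $\go$ is sent no member of $\Pi$ can move, and $\go$ stays in its queue.

\begin{lemma}\label{lem:char}
Let $S$ and $T$ be types.
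\begin{enumerate}
\item Every fair play of $S$ against $T$ yields a fair run of $E(T)[\pr{:}S]$ that has all the errors of the play. The run is finite iff the play is, and has a mismatch iff the play has. If the opponent starves, the run has both starvation and an orphan. Every profile of $E(T)[\pr{:}S]$ is followed by such a run.
\item $E(T)[\pr{:}T]$ is live.
\item Let $K$ be $T$ with the subtree at a finite trace $u$ replaced by a leaf $\Delta$. If $\Delta[\pr{:}T(u)]$ is $(i,j)$-correct, then so is $E(K)[\pr{:}T]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), replace the steps of the opponent by rounds, and add the sending of $\go$ if the opponent starves. The only proper choices in $E(T)[\pr{:}S]$ are those of $\pr$ and those of the partner at a branching of $T$. The trace of that partner determines the current path in $T$, and conversely. So the profiles correspond to those of the play.

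For (2) and (3), fix a profile and schedule in lockstep. At a selection of $T$, let $\pr$ send and then perform a round. At a branching, perform a round and then let $\pr$ receive. Each time, everyone moves and all queues end up empty. This goes on forever, or terminates everyone, or reaches $\Delta[\pr{:}T(u)]$. In the last case we continue fairly according to the profile. The first two cases have no error, and the third is not bad. By Lemma~\ref{lem:det}, the same holds for all fair runs that follow the profile.
\end{proof}

\begin{lemma}\label{lem:graft}
Let $S\ctx{ij}T$. Suppose that a finite play of $S$ against $T$ leads $\pr$ to $S'$ and the opponent to $T'$. If $\Delta$ has empty queues and $\Delta[\pr{:}T']$ is correct, then $\Delta[\pr{:}S']$, equipped with the queues left by the play, is correct. In particular, if those queues are empty, then $S'\ctx{ij}T'$.
\end{lemma}
\begin{proof}
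Let $u$ be the trace of the opponent, and take $K$ as in Lemma~\ref{lem:char}(3). Then $E(K)[\pr{:}T]$ is correct, hence so is $E(K)[\pr{:}S]$. Simulating the play by rounds leads from the latter to the environment in the statement.
\end{proof}

\subsection{Step 2: Completeness of Plays and Probes}

\begin{lemma}\label{lem:c1}
$S\ctx{2j}T$ implies $S\sub{2j}T$. For $i,j<2$, $S\ctx{ij}T$ implies $S\sub{00}T$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:char}(1,2). For $i,j<2$, an environment is safe iff it is $(i,j)$-correct after adding $\Spin$. So $S\ctx{ij}T$ implies $S\ctx{00}T$, and it suffices to treat $(0,0)$.

Suppose that $S\not\sub{00}T$. Let $x$ be a shortest legal probe for $T$ that violates (P1) or (P2). Then $S$ has an $x$-execution witnessing the violation; for (P1) this uses minimality. Define a type $K_y$ for each prefix $y$ of $x$.
\begin{itemize}
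\item If the next letter is $\pp?m$, let $K_y=\pp?m.K_{y\cdot\pp?m}$.
\item If it is $\pp!\ell$, let $K_y$ be the selection to $\pp$ whose messages are the maximal elements of $\Out(T,y,\pp)$. Their labels are distinct, by legality. By (P2) for $y$, this selection accepts all of $\Out(S,y,\pp)$, so it has a branch $\ell$. That branch continues with $K_{y\cdot\pp!\ell}$, and the others with $\tend$.
\item If $x$ violates (P1), let $K_x=\tend$. Otherwise $x$ violates (P2) for some $\pp$. Then let $K_x$ be the selection to $\pp$ whose messages are $\sharp$ and the maximal elements of $\Out(T,x,\pp)$, all followed by $\tend$.
\end{itemize}
Let $K$ be the type given by the empty prefix. The witnessing execution gives a play of $S$ against $K$ that reaches a mismatch.

Now consider a play of $T$ against $K$. While the opponent is at $K_y$, the play is a $y$-execution of $T$. So $\pr$ is not mismatched, by legality, and the opponent is not mismatched, by construction. If the opponent has left $x$ and terminated, deleting its last step again gives a $y$-execution, so $\pr$ is still not mismatched. By Lemmas~\ref{lem:det} and~\ref{lem:char}(1), $E(K)[\pr{:}T]$ is safe and $E(K)[\pr{:}S]$ is not.
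\end{proof}

\subsection{Step 3: Completeness of Block Simulations}

\begin{lemma}\label{lem:c2}
If $i<2$ and $(i,j)\ne(0,0)$, then $\ctx{ij}$ is an $(i,j)$-simulation.
\end{lemma}
\begin{proof}
Call a fair play \emph{stalled} if the opponent starves in it, and either the play is finite or $j=2$. By Lemma~\ref{lem:char}(1,2),
\begin{equation}\label{eq:star}
\text{if $S\ctx{ij}T$, then no fair play of $S$ against $T$ is bad or stalled.}
\end{equation}

\emph{Blocks.} Let $S\ctx{ij}T$, and let $\sigma$ be a block of $S$ such that $\sigma$ is finite or $j=2$. Let $\pr$ perform $\sigma$, and let the opponent collect messages for as long as it is at a selection. Let $\tau$ be its trace. If the opponent stays forever at a selection, the play is fair and stalled, contrary to \eqref{eq:star}. If $\tau$ is infinite, then $j=2$ and the play is fair. It has no orphan by \eqref{eq:star}, so $\sigma\perm\tau$.

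Otherwise $\tau$ is a finite block. Suppose that some message of $\sigma$, addressed to $\pp$, is not collected. Stop the play once $\tau$ is complete and this message has been sent. Let $\Delta$ consist of $\Spin$ and $\pp{:}\pr?\sharp.\tend$. In $\Delta[\pr{:}T(\tau)]$ neither $\pr$ nor $\pp$ ever moves, so it is correct, as $i<2$. With the queues of the play, however, $\pp$ is mismatched. This contradicts Lemma~\ref{lem:graft}.

So in this case $\sigma$ is finite, $\sigma\perm\tau$, and $S(\sigma)\ctx{ij}T(\tau)$ by Lemma~\ref{lem:graft}. We have proved (B2) and reduced (B1) to idle types.

\emph{Idle types.} Let $S\ctx{ij}T$ with both types idle. Suppose first that they are branchings from the same $\pp$. For each branch $\pp?m.T'$ of $T$, let the opponent deliver $m$. By \eqref{eq:star}, $S$ accepts it. The continuations are related by Lemma~\ref{lem:graft}, as (B1) requires.

Suppose now that they are not branchings from the same participant. We show that $(S,T)\in F_{ij}$, using two observations.
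\begin{itemize}
\item[(a)] \emph{If $S$ is a branching, then $j=2$.} Let $\pq$ be its partner, and let $\Delta$ consist of $\Spin$ and $\pq{:}\pr!\sharp.\tend$. If $j<2$, then $\Delta[\pr{:}T]$ is correct, while $\Delta[\pr{:}S]$ reaches a mismatch.
\item[(b)] \emph{If $T$ is a branching, then $i=1$ and $j<2$.} Otherwise $j=2$ or $(i,j)=(0,1)$. Let the opponent deliver a message and move to $T'$. Participant $\pr$ cannot receive it. If $T'$ is a selection, the play is stalled. If $T'$ is idle, let $\Delta$ be $\Spin$ when $j=2$, and the terminated environment otherwise. Then $\Delta[\pr{:}T']$ is correct. But $\Delta[\pr{:}S]$ with the delivered message has a forbidden orphan, contrary to Lemma~\ref{lem:graft}.
\end{itemize}
If $j=2$, then $T=\tend$ by (b). This suffices for $(0,2)$. For $(1,2)$, testing in the terminated environment shows that $S=\tend$ as well.

If $j<2$, then $S=\tend$ by (a). For $(0,1)$ we get $T=\tend$ by (b). There remain $(1,0)$ and $(1,1)$. If $T$ contained a selection, the opponent could reach one along inputs, and the play would be stalled. If $j=1$ and $T\ne\tend$ contained $\tend$, the opponent could reach it along inputs, giving a finite fair play with an orphan. Both contradict \eqref{eq:star}.
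\end{proof}

\subsection{Step 4: Characteristic Processes and Preciseness}

Write $T$ as a $\mu$-term. Its \emph{characteristic process} $\mathcal P(T)$ translates $\tend$, variables and recursion literally. A branching becomes
\[
\textstyle\sum_k\pp?\ell_k(x).\,\cond{e_{B_k}(x)}{\mathcal P(T_k)}{\mathcal P(T_k)},
\]
as in \cite{G}. A selection becomes nested conditionals on $\mathsf{flip}$ that choose among the outputs $\pp!\ell_k\langle v_{B_k}\rangle.\mathcal P(T_k)$. Induction on the term gives $\vdash\mathcal P(T):T$ without \rn{t-sub}, when each recursion variable is typed by the subtree it denotes.

Following \cite[Definition~5.1]{G}, call a session $M$ a \emph{context for $T$} if, for every $Q$ with $\vdash Q:T$, the session $M[\pr{:}Q]$ is typed by some $(i,j)$-correct environment.

\begin{theorem}[Preciseness]\label{thm:main}
For all $i,j\in\{0,1,2\}$ and all types $S$ and $T$, the following are equivalent.
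\begin{enumerate}
\item $S\sub{ij}T$.
\item \emph{(Environments.)} Whenever $\Gamma[\pr{:}T]$ is $(i,j)$-correct, so is $\Gamma[\pr{:}S]$.
\item \emph{(Operational.)} $M[\pr{:}P]$ is $(i,j)$-correct for every context $M$ for $T$ and every $P$ with $\vdash P:S$.
\item \emph{(Denotational.)} Every closed process of type $S$ has type $T$.
\end{enumerate}
In particular, each $\sub{ij}$ is a preorder.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:sound}, (1) implies (2), which implies $S\ctx{ij}T$. By Lemmas~\ref{lem:c1} and~\ref{lem:c2}, $S\ctx{ij}T$ implies (1). Also (1) implies (4) by \rn{t-sub}, and (4) implies (3) by Theorem~\ref{thm:safety}. It remains to derive $S\ctx{ij}T$ from (3).

Let $\Gamma$ have empty queues, with $\Gamma[\pr{:}T]$ correct. The session $M$ formed by the characteristic processes of $\Gamma$ is a context for $T$. By (3), $M[\pr{:}\mathcal P(S)]$ is correct. Every run of $\Gamma[\pr{:}S]$ is mirrored by this session, by resolving $\mathsf{flip}$ suitably. A mismatch of labels remains a mismatch. A mismatch of sorts leads, after one reception, to a test $e_{B'}(v_B)$ that has no value. A fair run without mismatch is mirrored by a fair run with the same errors, which is finite iff the original is. Hence $\Gamma[\pr{:}S]$ is correct.
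\end{proof}

\begin{remark}\label{rem:incomplete}
The errors of \cite{G} are detected on single states. In particular, a message from $\pq$ counts as an orphan only if the receiving process contains no input from $\pq$. Take $T_0=\pq?c.\mu\ty.\pp?a.\ty$ as before, and
\[
S_0=\mu\ty.\&\{\pp?a.\ty,\ \pp?b.\pq?c.\tend\}.
\]
Then $S_0\not\sub{22}T_0$, since $c$ is an orphan in the fair play. Run the characteristic process of $S_0$ with the characteristic session of $T_0$ from \cite{G}. The process receives $a$ forever, and always retains an input from $\pq$ in its branch $b$. The other participants proceed normally. No error rule ever fires, so Proposition~5.12(3) of \cite{G} fails for this pair. This is why our errors are properties of fair runs.
\end{remark}

\section{Additional Results: Degrees of Undecidability}\label{sec:degree}

\begin{theorem}\label{thm:degree}
The relation $\sub{ij}$ is $\Pi^0_1$-complete if $j<2$, and $\Pi^0_2$-complete if $j=2$. The lower bounds hold for types without inputs that mention two and three participants, respectively.
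\end{theorem}

\begin{proof}[Proof of the upper bounds]
\emph{Plays.} Let $\pr$ and the opponent take turns, each moving if it can and passing otherwise. By Lemma~\ref{lem:det} only these fair plays matter, and they form a computable, finitely branching tree. Mismatches, and errors of finite plays, are witnessed by single nodes.

Starvation also has a finite witness. Suppose that from some node on, one side waits forever on an empty queue. Then the other side can consume only the messages already queued. Whether it can complete a fair play without sending on the awaited queue is a question about a finite graph.

An orphan exists iff there is a node and a queued message that stays unconsumed along some infinite branch through that node. By K\"onig's lemma this is a $\Sigma^0_2$ condition.

\emph{Probes.} Given $x$, failure and the sets $\Out$ are computable. It suffices to track the position in $x$, the current subtree, the deliveries consumed, and the first $|x|+1$ messages sent on each queue. So $\sub{00}$ is $\Pi^0_1$.

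\emph{Simulations.} The types have finitely many subtrees, so there are finitely many candidate relations $\mathcal R$. The only possible $\tau$ for a block $\sigma$ is found by letting the opponent collect $\sigma$. So (B1) is $\Pi^0_1$ for each $\mathcal R$. Condition (B2) fails iff some infinite block has a message that is never collected. This is $\Sigma^0_2$, again by K\"onig's lemma.
\end{proof}

\begin{proof}[Proof of the lower bounds]
A \emph{queue machine} is a finite rooted graph in which every state has an outgoing edge. Each edge $t$ reads a symbol $\mathit{rd}(t)$ from a finite alphabet $A$ and writes a nonempty word $\mathit{wr}(t)$. A finite or infinite path $t_1t_2\cdots$ from the root is a \emph{computation} if each $\mathit{rd}(t_n)$ is the $n$th symbol of $\$\,\mathit{wr}(t_1)\mathit{wr}(t_2)\cdots$, where $\$\in A$ is fixed. Some edges are \emph{halting} and some are \emph{marked}. No path may contain two marked edges.

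Queue machines simulate Turing machines in the standard way, by cycling the tape through the queue. A filler symbol, copied unchanged by every state, keeps the written words nonempty. From a Turing machine $N$ we can therefore compute two queue machines.
\begin{itemize}
\item[(M1)] This machine has no marked edges. It has a computation containing a halting edge iff $N$ halts on the empty input.
\item[(M2)] This machine adds symbols $1$ to its queue for as long as it chooses. It may then take a marked edge and simulate $N$ on the number produced. It has an infinite computation with a marked edge and no halting edge iff $N$ diverges on some input.
\end{itemize}

Use edges and symbols as labels. Write $[\ps!\go]_o$ for the prefix $\ps!\go$ if $o$ is true, and for no prefix otherwise. Let $\mathit{mk}(t)$ say that $t$ is marked, and let $\pq!\mathit{wr}(t)$ send the symbols of $\mathit{wr}(t)$ in order. For states $k$, symbols $a$ and truth values $o$, define
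\begin{align*}
S_k&=\textstyle\sel_{t:k\to k'}\ \pp!t.\,\pq!\mathit{wr}(t).\,[\ps!\go]_{\mathit{mk}(t)}.\,S_{k'},\\
D&=\textstyle\sel_t\ \pp!t.\,[\ps!\go]_{\mathit{mk}(t)}.\sel_{b\in A}\pq!b.D,\\
C_a^o&=\textstyle\sel_t\ \pp!t.\begin{cases}
\sel_{b\in A}\pq!b.\,C_b^{\,o\vee\mathit{mk}(t)}&\text{if $\mathit{rd}(t)=a$ and $t$ is not halting,}\\
[\ps!\go]_{o\vee\mathit{mk}(t)}.\,D&\text{otherwise.}
\end{cases}
\end{align*}
Let $S$ be $S_k$ for the root $k$, and let $T=C_{\$}^{\,\mathsf{false}}$.

All blocks of $S$ are infinite, and they correspond to the infinite paths of the machine. Let the opponent collect such a block. It stays among the types $C_a^o$ for as long as the path is a computation without halting edges, and afterwards it moves to $D$. In either case it collects every message to $\pp$ and $\pq$. It asks for $\go$ only if the path has a marked edge. It then collects $\go$, unless it stays among the $C_a^o$ forever.

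Apply this to (M2). If $N$ halts on every input, every block is collected completely, so $S\sub{12}T$. By Remark~\ref{rem:b2} and Theorem~\ref{thm:main}, $S\sub{ij}T$ for all $(i,j)$. Otherwise some fair play has the orphan $\go$. Then $S\not\sub{i2}T$ for all $i$, by Lemma~\ref{lem:char}(1,2) and Theorem~\ref{thm:sound}. Halting on every input is $\Pi^0_2$-complete, which settles $j=2$.

For (M1), participant $\ps$ is not needed. Delete from $C_a^o$ the halting edges that read $a$, and add a branch $\pp!\sharp.\tend$ to keep the selection nonempty. If $N$ does not halt, then $S\sub{12}T$ as before. If it halts, some play reaches a mismatch, which refutes all nine relations. This gives $\Pi^0_1$-hardness.
\end{proof}

By Proposition~\ref{prop:same}, neither the subtyping of \cite{G} nor its complement is recursively enumerable. So no effective system of finite derivations characterises either of them.

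\begin{corollary}\label{cor:binary}
Let $i<2$ and $(i,j)\ne(0,0)$. On types that mention a single participant, $\sub{ij}$ is synchronous subtyping with the pairs in $F_{ij}$ added as axioms. It is decidable in polynomial time.
\end{corollary}
\begin{proof}
The relation in the statement is the largest one in which each pair is in $F_{ij}$ or has one of two forms. It may consist of two selections, with each branch of the left one accepted by the right one. Or it may consist of two branchings, with each branch of the right one accepted by the left one. In both forms the continuations must be related. This is a simulation between finite graphs, so it is computable in polynomial time.

With one partner, $\perm$ compares blocks letter by letter. So this relation is the largest one that satisfies (B1) and matches all infinite blocks as in (B2). It is sound by Remark~\ref{rem:b2}, hence contained in $\sub{ij}$ by Theorem~\ref{thm:main}.

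Conversely, the proof of Lemma~\ref{lem:c2} needs $j=2$ for an infinite block in only two situations. One is that the opponent starves without a mismatch; the other is that it collects forever yet leaves an orphan. Neither can occur when all messages use one queue. So on these types $\ctx{ij}$ matches infinite blocks for every $j$.
\end{proof}

\section{Related Work, Future Work, and Conclusion}\label{sec:related}

\paragraph{Precise subtyping for session types.}
Synchronous session subtyping is due to Gay and Hole \cite{GH}, and asynchronous reordering for multiparty sessions to Mostrous, Yoshida and Honda \cite{MYH}. Preciseness was established for binary sessions by Chen et al.\ \cite{CDSY} and for synchronous multiparty sessions in \cite{GJPSY}. The closest work is \cite{G}, from which we take the types, the calculus and the notions of preciseness. Our characteristic processes adapt theirs. Our characteristic environments adapt their cyclic sessions, but follow the whole supertype and allow arbitrary environments at the leaves.

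Ekici and Yoshida \cite{EY} mechanise the refinement of choice-free trees and its negation. Our counterexamples concern the typing rules and the error semantics, and leave that refinement untouched. Pischke, Masters and Yoshida \cite{PMY} connect $\sub{22}$ to global types. McDermott and Yoshida \cite{MY} reformulate it coinductively and extend it to types with free variables, which they use to type a calculus with recursion. Their Example~6 has a pair of types similar to that of Remark~\ref{rem:incomplete}.

Bravetti, Padovani and Zavattaro \cite{BPZ} characterise refinement of binary sessions under fair termination. Li, Stutz and Wies \cite{LSW} decide refinement problems relative to a given global type. These are different notions of correctness and of context from ours.

\paragraph{Session types and communicating automata.}
Undecidability of asynchronous subtyping was proved by Bravetti, Carbone and Zavattaro \cite{BCZ}, using queue machines, and by Lange and Yoshida \cite{LY}. The latter relate binary subtyping to compatibility with the dual type, and our plays are a multiparty version of that idea. The relay argument combines copycat composition, familiar from game semantics, with Kahn's determinacy \cite{Kahn}. Probes are in the tradition of trace characterisations of asynchronous testing \cite{BDP}. The new ingredient in Theorem~\ref{thm:degree} is a message whose reception is postponed until a simulated computation halts.

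\paragraph{Future work.}
We have not treated delegation or mixed choice. With mixed choice, Lemma~\ref{lem:det} fails, so different methods seem to be needed. Our operational theorem uses $\mathsf{flip}$, and we make no completeness claim for the deterministic calculus. It would also be useful to allow more subsumption under recursion, perhaps with the open types of \cite{MY}.

\paragraph{Conclusion.}
Among the nine properties, sending before an input that the specification places first is sound exactly when starvation is forbidden in all runs. The failure of subtyping has finite witnesses exactly when orphans are tolerated in infinite runs. The subtyping of a type system must therefore be chosen together with the property it guarantees, and Theorem~\ref{thm:main} gives the largest sound choice in each case.

\appendix
\section{Proof of Proposition~\ref{prop:same}}\label{app}

We recall the definition from \cite{G}, identifying choice-free trees with words of actions. The \emph{channel} of an action is its partner and direction, and $\mathit{act}(W)$ is the set of channels in $W$. An action $\alpha$ \emph{fits} $\alpha'$ if they have the same channel, and their messages satisfy $m\subs m'$ for outputs and $m'\subs m$ for inputs.

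The refinement $\lesssim$ is the largest relation such that $W\lesssim W'$ implies that both words are empty, or that $W=\alpha W_1$ and $W'=\pi\alpha'W_1'$, where:
\begin{itemize}
\item $\alpha$ fits $\alpha'$, and $\pi$ is a finite word with no action on their channel;
\item if $\alpha$ is an input, then $\pi$ contains only inputs;
\item $W_1\lesssim\pi W_1'$, and if $\pi$ is nonempty, then $\mathit{act}(W_1)=\mathit{act}(\pi W_1')$.
\end{itemize}
Let $U$ range over the trees that keep one branch of each selection of $S$. Let $V$ range over those that keep one branch of each branching of $T$. Then $S$ is a subtype of $T$ in \cite{G} if all such $U$ and $V$ have maximal traces $W$ and $W'$ with $W\lesssim W'$.

Call the $n$th action on a given channel an \emph{event}. Say that $W$ and $W'$ \emph{agree} if:
\begin{itemize}
\item[(i)] they have the same events, and each action of $W$ fits the corresponding one of $W'$;
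\item[(ii)] no input event precedes an output event in $W$ while following it in $W'$.
\end{itemize}

\paragraph{Agreement implies refinement.}
If $W$ is empty, so is $W'$. Otherwise the first event of $W$ occurs in $W'$ after a finite word $\pi$ with no action on its channel. If it is an input, then $\pi$ has no outputs, by (ii). Deleting the event from both words preserves agreement, and so gives equal sets of channels. The claim follows by coinduction.

\paragraph{Refinement implies agreement.}
Unfolding $\lesssim$ matches the events of $W$, in order, with the same events of $W'$, and matched actions fit. An input is matched only when no unmatched output precedes it in $W'$, which gives (ii).

Suppose that some event of $W'$ is never matched, and let $e$ be the first one. From some point on, $e$ heads the right-hand word, and $\pi$ is always nonempty. The condition on $\mathit{act}$ then forces the channel of $e$ to occur in the remaining left-hand word. When its first occurrence reaches the front, it is matched with $e$. This contradiction proves (i).

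\paragraph{Agreement means that the play has no error.}
Consider a fair play of $W$ against $W'$, regarded as choice-free types. If it has no error, both words are performed in full and every message is consumed, which gives (i). Suppose that an input $e$ and an output $f$ violate (ii). Then $e$ is received before $f$ is sent, and $f$ is collected before $e$ is delivered, which is impossible.

Conversely, let the words agree. By (i) there is no mismatch. If $\pr$ starves at an input $e$, then $e$ is never delivered. So the opponent starves at an output $f$ that precedes $e$ in $W'$. Since $f$ is never sent, it follows $e$ in $W$, contrary to (ii). Starvation of the opponent is excluded symmetrically. So both words are performed in full, and by (i) there is no orphan.

\paragraph{Conclusion of the proof.}
A pair $(U,V)$ is a profile for plays of $S$ against $T$. By the three equivalences above, $U$ and $V$ have maximal traces with $W\lesssim W'$ iff some fair play following this profile has no error. By Lemma~\ref{lem:det}, this holds iff all fair plays following the profile have no error. Quantifying over $(U,V)$ gives $S\sub{22}T$.\qed

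\end{document}
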